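\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\val}{val}
\newcommand{\F}{\mathbb F_2}
\newcommand{\an}{\mathrm{an}}

\begin{document}

\title[Lifting tropical theta characteristics]{Lifting tropical theta characteristics\\ with Riemann--Roch and covering spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jensen and Len proved that each effective theta characteristic on the skeleton of a totally degenerate curve of genus $g$ has $2^{g-1}$ even and $2^{g-1}$ odd lifts, and that the non-effective one has $2^g$ non-effective lifts. We give a short direct proof, valid in every residue characteristic. The lifts are constructed by halving a divisor on a covering space, and their parity is controlled by Riemann--Roch. We do not use uniformization, the Weil pairing, quadratic forms, the classical count of odd theta characteristics, or moduli of spin curves.
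\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed nonarchimedean field of characteristic different from $2$. Residue characteristic $2$ is allowed. As usual, we take $k$ to be complete; completing changes neither the theta characteristics of a curve nor the dimensions of their spaces of sections. Curves are smooth, projective and connected. Let $X$ be a curve of genus $g$ over $k$ whose skeleton $\Gamma$ is a metric graph of genus $g$.

A \emph{theta characteristic} on $X$ or on $\Gamma$ is a divisor class whose double is the canonical class. Write $\Theta(X)$ and $\Theta(\Gamma)$ for the sets of these. A class $\theta\in\Theta(X)$ is \emph{even} or \emph{odd} according to the parity of $h^0(\theta)$. Zharkov \cite{Zh} showed that $\Theta(\Gamma)$ has exactly one non-effective element $L_0$. We need only its existence, which we check in Section~\ref{sec:compl}.

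\begin{theorem}[Jensen--Len {\cite[Theorem 1.1]{JL}}]\leavevmode
\begin{enumerate}
\item The specialization map $\Trop\colon\Theta(X)\to\Theta(\Gamma)$ is surjective.
\item The fibre over $L_0$ consists of $2^g$ non-effective, hence even, theta characteristics.
\item Every other fibre consists of $2^{g-1}$ even and $2^{g-1}$ odd theta characteristics.
\end{enumerate}
\end{theorem}

\subsection*{Earlier proofs}
Panizzut \cite{Pa} treated hyperelliptic curves, and Chan and Jiradilok \cite{CJ} treated the odd theta characteristics of $K_4$-curves. The general proof in \cite{JL} rests on four substantial inputs:
\begin{itemize}
\item the nonarchimedean uniformization of the Jacobian, with the theorem of Baker and Rabinoff \cite{BR} that its skeleton is the Jacobian of $\Gamma$;
\item the Riemann--Mumford relation \cite{Mu}, which makes parity a quadratic form whose bilinear form is the nondegenerate Weil pairing;
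\item the classification of quadratic forms over $\F$ by the Arf invariant;
\item the theorem that a curve of genus $g$ has $2^{g-1}(2^g-1)$ odd theta characteristics.
\end{itemize}
Caporaso, Melo and Pacini \cite{CMP2} gave a second proof, which also handles skeleta with vertex weights (not considered here). As they note, it is simple given their earlier paper \cite{CMP1}. That paper describes the boundary and the tropicalization of Cornalba's moduli space of stable spin curves \cite{Co}. Deopurkar \cite{De} reproved one step of \cite{JL}, the isotropy of the kernel of specialization, in his study of the Weil pairing on twisted curves.

\subsection*{What is new}
We prove the whole theorem without any of the four inputs above and without moduli spaces. The proof is Section~\ref{sec:proof}. It comes from one construction. Let $\rho\colon Z\to X$ be the \'etale cover induced by the covering space of $\Gamma$ with deck group $H=H_1(\Gamma,\F)$, and fix $z\in Z(k)$. For $\gamma\in H$ put
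\[
\varepsilon_\gamma=\rho_*\bigl(\tfrac12(\gamma z-z)\bigr),
\]
where $\frac12$ means any half in $\Pic^0(Z)$. The classes $\varepsilon_\gamma$ lift all the $2$-torsion classes of $\Gamma$, which gives (1) and (2). The same formula shows how $\varepsilon_\gamma$ pulls back to the intermediate double covers. This yields an explicit involution that exchanges the even and odd members of each fibre in (3).

The lemma below, and the idea of moving one point at a time, are due to Mumford \cite{Mu}; we give a complete proof from Riemann--Roch. Our involution is the analogue on $X$ of changing the sign of the gluing at a node \cite{Ha,Co}. Parities of slopes and topological double covers also appear in \cite[\S\S5--6]{JL}, where they are studied after the main theorem has been proved. We use no result of \cite{JL}.

\section{Background}

Let $\PL(\Gamma)$ be the group of continuous piecewise linear functions on $\Gamma$ with integer slopes. The coefficient of $\dv F$ at a point is the sum of the incoming slopes of $F$. The group $\Pic(\Gamma)$ consists of divisors modulo those of the form $\dv F$, and $K_\Gamma=\sum_x(\val(x)-2)x$. The specialization $\Trop D$ of a divisor $D$ on $X$ is its image under the deformation retraction $\tau\colon X^{\an}\to\Gamma$. Besides Riemann--Roch, we use three standard facts.

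\smallskip
\noindent\textbf{(A) Halving.} On a curve of genus $h$ over $k$, multiplication by $2$ on $\Pic^0$ is surjective, with kernel of order $2^{2h}$ \cite[\S6]{AV}. In particular $\Theta(X)$ is nonempty.

\smallskip
\noindent\textbf{(B) Specialization is well defined.} For a nonzero rational function $f$ on a curve, the restriction of $-\log|f|$ to a skeleton is piecewise linear with integer slopes and has divisor $\Trop(\dv f)$ \cite[Slope Formula]{BPR}. Also $\Trop K_X\sim K_\Gamma$ \cite{Ba,AB}. These facts are needed to state the theorem.

\smallskip
\noindent\textbf{(C) Covering spaces lift.} A finite connected covering space $\Gamma'\to\Gamma$ determines, functorially, an \'etale cover $X'\to X$ of the same degree with skeleton $\Gamma'$. The retractions commute with the covering maps and with deck transformations.

\smallskip
To see (C), give the covering space $X^{\an}\times_\Gamma\Gamma'$ of $X^{\an}$ the analytic structure that makes the projection a local isomorphism. It is connected and finite \'etale over $X^{\an}$, so it is algebraic by GAGA \cite[\S3.4]{Be}. The open discs and annuli in the decomposition of $X^{\an}$ that defines $\Gamma$ are contractible, so they lift isomorphically. Hence $\Gamma'$ is a skeleton, and its retraction is the second projection. It follows that $\Trop$ commutes with pushforward and pullback of divisors along $X'\to X$. The residue characteristic plays no role.

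\section{The proof}\label{sec:proof}

\begin{lemma}
Let $\pi\colon Y\to X$ be a connected \'etale double cover with involution $\iota$. Let $M$ and $C$ be divisors on $Y$, with $\pi_*M\sim K_X$. Then
\[
h^0(M+\iota C-C)\equiv h^0(M)+\deg C \pmod 2 .
\]
\end{lemma}

\begin{proof}
For a point $y\in Y$, replacing $M$ by $M+y-\iota y$ preserves the hypothesis. It suffices to show that this move changes $h^0$ by exactly one.

We have $M+\iota M=\pi^*\pi_*M\sim K_Y$, so Riemann--Roch on $Y$ gives
\[
h^0(M+y)=h^0(\iota M-y)+1=h^0(M-\iota y)+1 .
\]
Write $H^0(M+y)=H^0(M-\iota y)\oplus ks$, and let $E=\dv s+M+y\ge0$. Then $\pi_*E\sim K_X+\pi(y)$. Riemann--Roch on $X$ gives $h^0(K_X+\pi(y))=h^0(K_X)$, so $\pi_*E$ contains $\pi(y)$. Thus $E$ contains $y$ or $\iota y$. It does not contain both, because $s\notin H^0(M-\iota y)$. So $s$ lies in exactly one of $H^0(M)$ and $H^0(M+y-\iota y)$. Both spaces lie between $H^0(M-\iota y)$ and $H^0(M+y)$, so their dimensions differ by one.
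\end{proof}

\subsection*{Step 1: a tropical $2$-torsion class is determined by a cycle}
We use $1$-chains with coefficients in $\F$, up to subdivision. Those on $\Gamma$ with zero boundary form the group $H=H_1(\Gamma,\F)$, of order $2^g$. For a piecewise linear function $F$ with integer slopes on any metric graph, let $\odd(F)$ be the sum of the segments on which $F$ has odd slope. This chain is additive in $F$. Counting the odd slopes at each point gives
\begin{equation}\label{eq:bd}
\partial\odd(F)=\dv F \bmod 2 .
\end{equation}
Define a homomorphism
\[
c\colon\Pic(\Gamma)[2]\to H,\qquad c[D]=\odd(F)\quad\text{where } 2D=\dv F .
\]
It is well defined, since $D$ determines $F$ up to a constant, and adding $\dv G$ to $D$ adds $2G$ to $F$. It is injective: if all slopes of $F$ are even, then $D=\dv(F/2)$ is principal.

\subsection*{Step 2: construction of lifts, and parts (1) and (2)}
Let $\rho\colon\widehat\Gamma\to\Gamma$ be the covering space given by the kernel of $\pi_1(\Gamma)\to H$. Its deck group is $H$, and a path from any point $v$ to $\gamma v$ projects to a loop of class $\gamma$. Let $\rho\colon Z\to X$ be the cover given by (C). Fix $z\in Z(k)$, and let $v\in\widehat\Gamma$ be its retraction.

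For $\gamma\in H$, use (A) to choose a divisor $A_\gamma$ of degree $0$ on $Z$ with
\[
2A_\gamma\sim\gamma z-z,\qquad\text{and put}\qquad \varepsilon_\gamma=[\rho_*A_\gamma]\in\Pic(X).
\]
Since $\rho(\gamma z)=\rho(z)$, we have $2\varepsilon_\gamma=0$. We claim that
\begin{equation}\label{eq:lift}
c(\Trop\varepsilon_\gamma)=\gamma .
\end{equation}
By (B), $2\Trop A_\gamma=\gamma v-v+\dv F$ for some $F\in\PL(\widehat\Gamma)$. By \eqref{eq:bd}, the chain $\odd(F)$ has boundary $v+\gamma v$. It is therefore the sum of a path from $v$ to $\gamma v$ and some closed paths, so $\rho_*\odd(F)=\gamma$. Define $G\in\PL(\Gamma)$ by $G(x)=\sum_{\rho(w)=x}F(w)$. Each slope of $G$ is the sum of the slopes of $F$ above it. Hence $\dv G=2\Trop\rho_*A_\gamma$ and $\odd(G)=\rho_*\odd(F)=\gamma$, which proves \eqref{eq:lift}.

As $c$ is injective, \eqref{eq:lift} shows that $c$ is bijective and that $\Trop\colon\Pic(X)[2]\to\Pic(\Gamma)[2]$ is surjective. Its kernel has order $2^{2g}/2^g=2^g$. The sets $\Theta(X)$ and $\Theta(\Gamma)$ are cosets of these two groups. So every fibre of $\Theta(X)\to\Theta(\Gamma)$ has exactly $2^g$ elements, which proves (1). Effective divisors specialize to effective divisors, so every lift of $L_0$ has $h^0=0$. This proves (2).

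\subsection*{Step 3: a parity-reversing involution, and part (3)}
Let $L\in\Theta(\Gamma)$ be different from $L_0$, so that $\gamma=c(L-L_0)$ is nonzero. Choose a subgroup $H'\subset H$ of index two with $\gamma\notin H'$. By (C), the graph $\Gamma'=\widehat\Gamma/H'$ gives an intermediate cover
\[
Z\longrightarrow Y\xrightarrow{\ \pi\ }X,\qquad\deg\pi=2,
\]
and $\gamma$ acts on $Y$ as the involution $\iota$ of $\pi$.

Since $\operatorname{char}k\ne2$, there is a nonzero $u\in k(Y)$ with $\iota^*u=-u$. Its divisor is $\iota$-invariant, so $\dv u=\pi^*N$ for a divisor $N$ on $X$. Put $\eta=[N]$. Then $2\eta=0$, because $u^2\in k(X)$. The function $-\log|u|$ on $\Gamma'$ is $\iota$-invariant, and $\Gamma'\to\Gamma$ is a local isometry. So this function descends to an element of $\PL(\Gamma)$, whose divisor is $\Trop N$ by (B). Thus $\Trop\eta=0$, and $\theta\mapsto\theta+\eta$ is an involution of each fibre. We show that it reverses parity on the fibre over $L$.

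For any divisor $D$ on $X$, the eigenspaces of $\iota$ on $H^0(\pi^*D)$ are $H^0(D)$ and $u\,H^0(D+N)$. Hence
\begin{equation}\label{eq:split}
h^0(\pi^*\theta)=h^0(\theta)+h^0(\theta+\eta)\qquad\text{for all }\theta\in\Theta(X).
\end{equation}
Now let $\theta$ lie over $L$. By \eqref{eq:lift}, the class $\theta_0=\theta-\varepsilon_\gamma$ lies over $L_0$, and so does $\theta_0+\eta$. By part (2) and \eqref{eq:split}, $h^0(\pi^*\theta_0)=0$.

Let $B$ and $y$ be the images of $A_\gamma$ and $z$ on $Y$. Then $2B\sim\iota y-y$ and $\varepsilon_\gamma=[\pi_*B]$. So $\pi^*\varepsilon_\gamma$ is the class of
\[
B+\iota B=(\iota B-B)+2B\sim\iota C-C,\qquad\text{where $C=B+y$ has degree $1$.}
\]
Since $\pi_*\pi^*\theta_0=2\theta_0$ is the canonical class, the lemma applies to $M=\pi^*\theta_0$ and gives
\[
h^0(\theta)+h^0(\theta+\eta)=h^0(\pi^*\theta_0+\iota C-C)\equiv h^0(\pi^*\theta_0)+1=1\pmod2 .
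\]
So the involution exchanges the even and odd elements of the fibre over $L$. That fibre has $2^g$ elements, hence $2^{g-1}$ of each parity. This proves (3).\qed

\section{Complements}\label{sec:compl}

\subsection*{Existence of $L_0$}
For completeness we check that $\Gamma$ has a non-effective theta characteristic, using a representative found in \cite{Zh,CMP2}. Choose a vertex set $V$ for $\Gamma$, let $m_e$ be the midpoint of the edge $e$, and put
\[
D_0=\sum_e m_e-\sum_{v\in V}v .
\]
If $d$ is the distance to $V$, then $2D_0=K_\Gamma+\dv d$, so $[D_0]\in\Theta(\Gamma)$.

Suppose that $D_0+\dv F\ge0$, and let $S$ be a connected component of the set where $F$ attains its minimum. We have $\dv F\le0$ on $S$, so $S$ contains no vertex. Thus $S$ is a point or a closed segment inside an open edge. On $S$ the divisor $\dv F$ has degree at most $-2$, while $D_0$ has degree at most $1$. This is a contradiction, so we may take $L_0=[D_0]$.

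\subsection*{Two inputs of the original proof become corollaries}
By (3), every $L\neq L_0$ has an odd, hence effective, lift, and so is effective. This recovers for $\Gamma$ Zharkov's theorem that exactly one of its $2^g$ theta characteristics is non-effective. Summing over the fibres recovers for $X$ the classical count of $2^{g-1}(2^g-1)$ odd theta characteristics.

\end{document}
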